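# A direct proof of Masuda's classification of group actions on subfactors of type III$_\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuda proved that Winsløw's fundamental homomorphism classifies strongly free actions of countable amenable groups on strongly amenable subfactors of type III$_\lambda$, $0<\lambda<1$. His proof reduces the problem to type II$_\infty$ by means of actions of $G\times\mathbb R$, measured groupoids and Takesaki duality. We replace this reduction by two explicit cocycle formulas inside the given subfactor.

## 1. Introduction

We prove the following theorem. The definitions are recalled in §2.

**Theorem** (Masuda [M1, Theorem 3.1]). *Let $N\subset M$ be a strongly amenable inclusion of factors of type III$_\lambda$, $0<\lambda<1$, with common flow of weights. Let $\alpha,\beta$ be strongly free actions of a countable discrete amenable group $G$ on $N\subset M$. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if $\Upsilon(\alpha)=\Upsilon(\beta)$.*

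In the "only if" direction, the invariants are identified through the conjugating automorphism $\theta$. In §4 we also show that when the invariants are literally equal, $\theta$ can be chosen so that this identification is the identity.

### Previous work

Popa [P2] classified strongly outer actions on strongly amenable inclusions of type II; for the II$_\infty$ case see also Winsløw [W1]. Using the discrete decomposition, Winsløw [W1, W2] deduced the Theorem for groups with the character lifting property, and Loi deduced it for finite groups (see the introduction of [M1]).

As Masuda explains, the difficulty is the reduction to type II$_\infty$, and it seemed difficult to carry this out for general $G$ with the discrete decomposition. His proof, the shortest previous one I know, instead follows Sutherland and Takesaki [ST]. It has four stages:

1. Pass to an action of $G\times\mathbb R$ on the continuous core.
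2. Disintegrate it over the flow of weights into an action of a measured groupoid, using [ST, Proposition 1.2].
3. Apply the II$_\infty$ theorem to an isotropy group, and induce the resulting conjugacy and cocycle to measurable fields.
4. Return to $N\subset M$ by a subfactor version of [ST, Proposition 1.1], Takesaki duality, and removal of a tensor factor $B(L^2(\mathbb R))$.

The later intertwining method of [M2] offers another route. There one must run a Rohlin-type argument for the type III inclusion, and also identify its approximately inner and centrally trivial automorphisms.

### What is new

We show that the discrete decomposition suffices for every $G$. We regard $\alpha$ and $\beta$ as actions **on $N\subset M$ itself** of a central extension
$$1\to\langle z\rangle\cong\mathbb Z\to H\to G\to1 .$$
The reduction then consists of two formulas.

* For suitable isometries $S_l\in N$, the cocycle $v_h=\sum_{l\in H}S_{hl}\,\alpha_h(S_l)^*$ perturbs $\alpha$ to an action preserving the II$_\infty$ part $Q\subset P$. There is a similar cocycle $w$ for $\beta$.
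* A conjugacy $\theta$ on $Q\subset P$ extends to $M$ by $\theta(v_z)=w_z$. The cocycle $c_h=\theta(v_h)^*w_h$ then has $c_z=1$, so it is already a cocycle of $G$.

No direct integrals, groupoids, cocycles of continuous groups or duality theorems are needed. The reduction (Lemmas 1 and 2) uses neither amenability nor freeness.

The only classification of actions that we quote is the Popa–Winsløw theorem in type II$_\infty$. This was also the starting point of Loi, Winsløw and Masuda. We use no result proved in [M1] or [ST].

**Borrowed ideas.** The group $H$ is Masuda's isotropy group, and this central extension is also used in [KT]. Lemma 1 adapts the regular-representation trick for cocycles in properly infinite algebras [CT, S]. Statements like Lemma 3 occur in [P2, W1, W2, M1]; we give a direct proof.

## 2. Definitions and quoted results

All algebras have separable predual. As in [M1], inclusions have finite index, their conditional expectations are minimal, and inclusions of type II are extremal.

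### Actions

Let $N\subset M=M_0\subset M_1\subset\cdots$ be the Jones tower. Each $\gamma\in\operatorname{Aut}(M,N)$ extends to the tower by fixing the Jones projections. Its *Loi invariant* is $\Phi(\gamma)=(\gamma|_{M'\cap M_k})_k$. It is *strongly outer* [CK, P2] if no nonzero $a\in\bigcup_kM_k$ satisfies $\gamma(x)a=ax$ for all $x\in M$.

A *cocycle* for an action $\beta$ is a family of unitaries $c_g\in N$ with $c_{gh}=c_g\beta_g(c_h)$. We write $\beta^c_g=\operatorname{Ad}c_g\circ\beta_g$. Actions $\alpha,\beta$ are *cocycle conjugate* if $\theta\alpha_g\theta^{-1}=\beta^c_g$ for some such $c$ and some $\theta\in\operatorname{Aut}(M,N)$.

We extend faithful normal semifinite weights on $N$ to each $M_k$ by the expectations. The core $\tilde M_k=M_k\rtimes_{\sigma^\phi}\mathbb R$ is generated by $M_k$ and unitaries $\phi^{it}\in\tilde N$ implementing $\sigma^\phi_t$. For another such weight, put $\psi^{it}=[D\psi:D\phi]_t\,\phi^{it}$. The canonical extension of $\gamma$ to $\tilde M_k$ satisfies
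$$\tilde\gamma(\psi^{it})=(\psi\circ\gamma^{-1})^{it}.$$

The *fundamental homomorphism* is $\Upsilon(\gamma)=(\tilde\gamma|_{\tilde M'\cap\tilde M_k})_k$. The automorphism $\gamma$ is *strongly free* if no nonzero $a\in\bigcup_k\tilde M_k$ satisfies $\tilde\gamma(x)a=ax$ for all $x\in\tilde M$. An action is strongly free, or strongly outer, if every nontrivial group element acts in that way.

For $u\in U(N)$, the canonical extension of $\operatorname{Ad}u$ is $\operatorname{Ad}u$. Hence composing with $\operatorname{Ad}u$ changes neither $\Upsilon$ nor strong freeness.

### The discrete decomposition

Put $T=2\pi/|\log\lambda|$. A *generalized trace* on a III$_\lambda$ factor $R$ is a faithful normal semifinite weight $\phi$ with $\phi(1)=\infty$ and $\sigma^\phi_T=\mathrm{id}$. We use these facts from Connes [C, §§4.2–4.4].

* **(C1)** Generalized traces exist. The centralizer $R_\phi$ is a II$_\infty$ factor with trace $\phi|_{R_\phi}$.
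* **(C2)** For generalized traces $\phi,\psi$, the unitary $[D\psi:D\phi]_T$ is a scalar. If it is $1$, then $\psi=\phi\circ\operatorname{Ad}a$ for a unitary $a\in R$; equivalently, $a\psi^{it}a^*=\phi^{it}$ for all $t$.
* **(C3)** There are unitaries $U\in R$ with $\phi\circ\operatorname{Ad}U=\lambda\phi$, that is, $\sigma_t^\phi(U)=\lambda^{it}U$. For each such $U$, we have $R=R_\phi\rtimes_{\operatorname{Ad}U}\mathbb Z$ with implementing unitary $U$, and $\phi$ is the dual weight of the trace.

Now let $N\subset M$ be of type III$_\lambda$ with common flow of weights, that is, $Z(\tilde N)=Z(\tilde M)$. Fix a generalized trace $\phi$ on $N$. Then $\phi^{iT}\in Z(\tilde N)=Z(\tilde M)$, so $\phi$ is also a generalized trace on $M$. Thus any $U\in N$ as in (C3) decomposes $N$ and $M$ simultaneously.

This is the usual common discrete decomposition [L, W2]. The centralizers of $\phi$ in $N\subset M\subset M_1\subset\cdots$ form the Jones tower
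$$Q\subset P\subset P_1\subset\cdots$$
of a II$_\infty$ inclusion, with the same Jones projections. Strong amenability of $N\subset M$ means that $Q\subset P$ is strongly amenable in Popa's sense [P1, P2].

Say that $\gamma\in\operatorname{Aut}(M,N)$ has **scale** $r>0$ if $\phi\circ\gamma=r\phi$, or equivalently
$$\tilde\gamma(\phi^{it})=r^{-it}\phi^{it}\qquad(t\in\mathbb R).$$
Such a $\gamma$ commutes with $\sigma^\phi$. It therefore preserves $Q$ and each $P_k$, and $\gamma|_P$ has module $r$.

### The type II$_\infty$ theorem

**Theorem P** ([P2, Theorem 2.1], [W1, Theorem 4.3]). *Two strongly outer actions of a countable amenable group on a strongly amenable II$_\infty$ inclusion are cocycle conjugate if they have the same Loi invariant and the same module.*

## 3. Proof of the Theorem

If $\theta\alpha_g\theta^{-1}=\beta^c_g$, then $\Upsilon(\beta_g)=\Upsilon(\theta)\Upsilon(\alpha_g)\Upsilon(\theta)^{-1}$. This is the "only if" direction. From now on, assume that $\Upsilon(\alpha_g)=\Upsilon(\beta_g)$ for all $g$.

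By (C2), $\tilde\alpha_g(\phi^{iT})=\chi(g)\phi^{iT}$ for a character $\chi:G\to\mathbb T$. Since $\phi^{iT}\in Z(\tilde M)$, the action $\beta$ gives the same character. Put
$$H=\{(g,r)\in G\times\mathbb R_{>0}:\ \chi(g)\,r^{iT}=1\},\qquad z=(1_G,\lambda).$$
The projection $H\to G$ is onto, with central kernel $\langle z\rangle\cong\mathbb Z$. So $H$ is countable and amenable.

For $h=(g,r)\in H$, write $r_h=r$, $\alpha_h=\alpha_g$ and $\beta_h=\beta_g$. In particular, $\alpha_z=\beta_z=\mathrm{id}$. Call an $\alpha$-cocycle $v:H\to U(N)$ **adapted** if $\alpha^v_h$ has scale $r_h$ for every $h$, and likewise for $\beta$.

### Passing to $Q\subset P$

**Lemma 1.** *Adapted cocycles exist.*

*Proof.* For $l\in H$, consider the generalized trace $\psi_l=r_l\,\phi\circ\alpha_l^{-1}$. Since $\psi_l^{it}=r_l^{it}\tilde\alpha_l(\phi^{it})$, we have
$$\psi_l^{iT}=\phi^{iT},\qquad \tilde\alpha_h(\psi_l^{it})=r_h^{-it}\psi_{hl}^{it}.$$
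By (C2), there are unitaries $a_l\in N$ with $a_l\psi_l^{it}a_l^*=\phi^{it}$.

As $Q$ is properly infinite, it contains isometries $(V_l)_{l\in H}$ with $\sum_lV_lV_l^*=1$. They commute with $\phi^{it}$. Hence the isometries $S_l=V_la_l$ satisfy
$$\sum_lS_lS_l^*=1,\qquad \sum_lS_l\,\psi_l^{it}\,S_l^*=\phi^{it}.$$
Define, as a strongly convergent sum,
$$v_h=\sum_lS_{hl}\,\alpha_h(S_l)^*.$$
This is the unique unitary in $N$ with $v_h\alpha_h(S_l)=S_{hl}$ for all $l$. Uniqueness gives $v_{hj}=v_h\alpha_h(v_j)$. Finally,
$$v_h\,\tilde\alpha_h(\phi^{it})\,v_h^*=\sum_lS_{hl}\,r_h^{-it}\psi_{hl}^{it}\,S_{hl}^*=r_h^{-it}\phi^{it}.\qquad\square$$

### Returning to $N\subset M$

**Lemma 2.** *Let $v,w$ be adapted cocycles for $\alpha,\beta$. If the $H$-actions $\alpha^v|_P$ and $\beta^w|_P$ on $Q\subset P$ are cocycle conjugate, then so are the $G$-actions $\alpha$ and $\beta$ on $N\subset M$.*

*Proof.* Take $\theta\in\operatorname{Aut}(P,Q)$ and a $\beta^w$-cocycle $u:H\to U(Q)$ implementing the cocycle conjugacy. Then $h\mapsto u_hw_h$ is again an adapted $\beta$-cocycle. Replacing $w$ by it, we have
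$$\theta\,\alpha^v_h\,\theta^{-1}=\beta^w_h\qquad(h\in H)\tag{1}$$
on $P$.

The automorphisms $\alpha^v_z=\operatorname{Ad}v_z$ and $\beta^w_z=\operatorname{Ad}w_z$ have scale $\lambda$, so (C3) applies to both $v_z$ and $w_z$. By (1) for $h=z$, the map $\theta$ extends to an isomorphism of the two crossed products. This gives
$$\theta\in\operatorname{Aut}(M,N),\qquad\theta(v_z)=w_z.$$

Since $z$ is central and $\alpha_z=\mathrm{id}$,
$$v_h\alpha_h(v_z)=v_{hz}=v_{zh}=v_zv_h.$$
Thus $\alpha^v_h$ fixes $v_z$, and likewise $\beta^w_h$ fixes $w_z$. As $P$ and $w_z$ generate $M$, equation (1) holds on all of $M$.

Put $c_h=\theta(v_h)^*w_h\in U(N)$. Then (1) says that $\theta\alpha_h\theta^{-1}=\operatorname{Ad}c_h\circ\beta_h$. Consequently
$$c_{hl}=\theta(\alpha_h(v_l^*))\,c_h\,\beta_h(w_l)=c_h\,\beta_h(\theta(v_l^*))\,\beta_h(w_l)=c_h\,\beta_h(c_l).$$
By construction $c_z=1$, so $c_{hz}=c_h$. Therefore $c$ is a $\beta$-cocycle of $H/\langle z\rangle=G$. $\square$

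### The hypotheses of Theorem P

**Lemma 3.** *Let $\gamma\in\operatorname{Aut}(M,N)$ have scale $r$.*

(a) *If $r=1$ and $\gamma$ is strongly free, then $\gamma|_P$ is strongly outer.*

(b) *If $r=1$ and $\Upsilon(\gamma)=\mathrm{id}$, then $\Phi(\gamma|_P)=\mathrm{id}$.*

(c) *If $r\ne1$, then $\gamma|_P$ is strongly outer.*

*Proof.* Fix $U\in N$ as in (C3). Write $\phi^{it}=D^{it}$ with $D$ positive and nonsingular, and let $p=1_{(\lambda,1]}(D)\in\tilde N$. Since $UDU^*=\lambda^{-1}D$, the projections
$$p_n=U^npU^{-n}=1_{(\lambda^{n+1},\lambda^n]}(D)\qquad(n\in\mathbb Z)$$
form a partition of unity. They commute with the factor $P_k$. In particular, $a\mapsto ap$ is injective on $P_k$.

(a) Suppose that $r=1$ and that $a\in P_k$ satisfies $\gamma(x)a=ax$ for all $x\in P$. The elements $a_n=\gamma(U^n)aU^{-n}$ lie in $P_k$ and have norm $\|a\|$. They also satisfy $\gamma(x)a_n=a_nx$ for $x\in P$, because $U$ normalizes $P$. Form the bounded diagonal sum
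$$\hat a=\sum_na_np_n=\sum_n\gamma(U^n)\,ap\,U^{-n}\in\tilde M_k.$$
The first expression shows that $\tilde\gamma(x)\hat a=\hat ax$ for $x\in P$ and for $x=\phi^{it}$. The second shows it for $x=U^{\pm1}$. These elements generate $\tilde M$, so
$$\tilde\gamma(x)\hat a=\hat ax\quad(x\in\tilde M),\qquad \hat ap=ap.\tag{2}$$
If $\gamma$ is strongly free, then $\hat a=0$, and hence $a=0$.

(b) Let $a\in P'\cap P_k$. Construction (2), applied to the identity automorphism, gives $\hat a\in\tilde M'\cap\tilde M_k$ with $\hat ap=ap$. By hypothesis, $\tilde\gamma$ fixes both $\hat a$ and $p$. Thus $\gamma(a)p=ap$, and so $\gamma(a)=a$.

(c) Suppose that $0\ne a\in P_k$ satisfies $\gamma(x)a=ax$ for all $x\in P$. By polar decomposition, we may assume that $a$ is a partial isometry. The projections $e=a^*a$ and $f=aa^*$ lie in $P'\cap P_k$, and $\operatorname{Ad}a$ carries $Pe\subset eP_ke$ onto $Pf\subset fP_kf$.

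Let $F:P_k\to P$ be the trace-preserving expectation, which is scalar on $P'\cap P_k$. The local index formula for extremal inclusions [H; P1, §1.2] reads
$$[eP_ke:Pe]=F(e)^2\,[P_k:P].$$
The same holds for $f$, so $F(e)=F(f)>0$. For a nonzero finite projection $q\in P$,
$$F(e)\operatorname{Tr}(q)=\operatorname{Tr}(qe)=\operatorname{Tr}(aqa^*)=\operatorname{Tr}(\gamma(q)f)=r\,F(f)\operatorname{Tr}(q).$$
Hence $r=1$. $\square$

### Conclusion

Choose adapted cocycles $v,w$ by Lemma 1, and consider the $H$-actions $\alpha^v|_P$ and $\beta^w|_P$.

* Both have module $h\mapsto r_h$.
* Both are strongly outer. Indeed, a nontrivial $h=(g,r)$ has either $r\neq1$, where Lemma 3(c) applies, or $r=1$ and $g\ne1_G$, where Lemma 3(a) applies.
* They have the same Loi invariant, by Lemma 3(b) applied to $(\beta^w_h)^{-1}\alpha^v_h$.

By Theorem P they are cocycle conjugate. By Lemma 2, so are $\alpha$ and $\beta$. $\blacksquare$

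## 4. The conjugacy can be chosen in $\ker\Upsilon$

This section is not needed for the proof above. It gives a form of the Theorem that involves no identification of invariants.

**Complement.** *Under the hypotheses of the Theorem, $\Upsilon(\alpha_g)=\Upsilon(\beta_g)$ for all $g$ if and only if $\alpha$ and $\beta$ are cocycle conjugate through some $\theta$ with $\Upsilon(\theta)=\mathrm{id}$.*

*Proof.* The "if" direction is the first line of §3. For the converse, we use that the conjugating automorphism in Theorem P can be chosen approximately inner, hence with module $1$ and trivial Loi invariant [M2, Corollary 9]. Its extension $\theta$ in Lemma 2 preserves the dual weight $\phi$. So $\tilde\theta$ fixes $P'\cap P_k$ and $A=\{\phi^{it}:t\in\mathbb R\}''$ pointwise.

Keep the notation of Lemma 3. The elements $aU^n\phi^{it}$ with $a\in P_k$ span a weakly dense subalgebra of $\tilde M_k$, and $pU^np=0$ for $n\ne0$. Since $\sigma^\phi$ is trivial on $P_k$, it follows that
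$$p\tilde M_kp=P_k\mathbin{\bar\otimes}Ap.$$
For $y\in\tilde M'\cap\tilde M_k$, we therefore have $yp\in(P'\cap P_k)\mathbin{\bar\otimes}Ap$. Thus $(\tilde\theta(y)-y)p=0$. Since $\tilde\theta(y)-y$ commutes with $U$, it annihilates every $p_n$, and so it is zero. $\square$
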